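\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\def\re{\textnormal{Re}}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\r{{\mathbb R}}
\def\dd{{\mathbb D}}
\def\cc{{\mathcal C}}
\def\st{{\mathcal S}}
\def\bp{{\mathbf p}}
\def\d{{\textnormal d}}
\def\i{{\textnormal i}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{\textbf{Fluctuations of stable processes in cones and hypergeometric tau functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the distribution of the position at which an isotropic $\alpha$-stable process in $\r^d$ leaves a circular cone, for all $\alpha\in(0,2)$, all $d\ge2$ and all apertures. Its Mellin transform is Riesz's kernel for the half-line multiplied by a ratio of two explicit convergent series over partitions, whose coefficients are products of hypergeometric Laplace exponents. The critical exponent of the cone is the first positive zero of the denominator, and the numerator gives the Martin kernel. These are the stable counterparts of the formulas of Spitzer and Burkholder for Brownian motion. We apply them to (i) the moments of the exit time, (ii) planar wedges and (iii) the exit distributions from a dihedral wedge and from the intersection or union of two balls.
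\end{abstract}

\section{Introduction}

Much of the explicit fluctuation theory of stable processes concerns the half-line. The Lamperti transformation turns a stable process killed on leaving $(0,\infty)$ into a L\'evy process, and Kuznetsov and Pardo \cite{KP} showed that this process is hypergeometric: its Laplace exponent is a ratio of four gamma functions. From this exponent one reads off the homogeneous harmonic functions, the critical moment of the exit time and eventually the law of the supremum. In $\r^d$ the same approach handles the radial part of an isotropic stable process, but it says nothing about the angle.

In higher dimensions the role of the half-line is played by cones. Let $X$ be the L\'evy process in $\r^d$, $d\ge2$, with characteristic exponent $|\xi|^\alpha$, where $0<\alpha<2$. For $x=(x',x_d)\in\r^{d-1}\times\r$ and $\theta\in(0,\pi)$ put
\[
w(x)=\frac{x_d}{|x|},\qquad c=\cos\theta,\qquad \cc=\{x\neq0: w(x)>c\},\qquad T=\inf\{t:X_t\notin\cc\}.
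\]
For Brownian motion the exit problem from $\cc$ is classical. Spitzer \cite{Sp} found that in the plane $\e_x[T^p]<\infty$ exactly when $p<\pi/(4\theta)$, and Burkholder \cite{Bu} expressed the critical moment in any dimension through a zero of a Gauss hypergeometric function.

The study of the stable case goes back to DeBlassie \cite{DeB} and Kulczycki \cite{Kul}. Ba\~nuelos and Bogdan \cite{BB} proved that the Martin kernel $M$ of $\cc$ with pole at infinity is homogeneous of some degree $\beta\in(0,\alpha)$, and that the critical moment of $T$ is $\beta/\alpha$. The later theory is written in terms of $\beta$ and $M$. This includes two-sided estimates of the Poisson kernel \cite{Mi}, the Yaglom limit \cite{BPW} and the process conditioned to stay in the cone \cite{KRS}. The same two objects describe solutions of the fractional Laplace equation near a corner \cite{TTV}.

However, we know of no formula for $\beta$, for $M$ or for the law of $X_T$ when $\alpha$ is general and $\cc$ is not a half-space. The behaviour of $\beta$ is known as $\theta\to0$ \cite{BSS} and as $\alpha\to2$ \cite{TTV}. The case $\alpha=1$, $d=2$ is the problem of the charge singularity at the corner of a flat plate, which reduces to two coupled eigenvalue problems for Lam\'e's equation \cite{ML}. Explicit exit distributions are available for balls, half-spaces and their complements \cite{Ri,BGR}, and for a few other sets such as strips \cite{BMR}.

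Our first aim is to compute the law of $X_T$. Put $a=\alpha/2$ and $w=w(x)$. We will show that for $-1<v<c$
\[
\e_x\big[|X_T|^z;\,w(X_T)\in\d v\big]=|x|^z\,\frac{\sin(\pi a)}{\pi}\Big(\frac{w-c}{c-v}\Big)^a\,\frac{\tau_z(a[c]+[w]-[v])}{\tau_z(a[c])}\,\frac{\d v}{w-v},
\]
where $\tau_z$ is the convergent series of Definition \ref{def_tau}. The same formula with shifted parameters covers the remaining angular coordinates.

Our second aim is to compute $\beta$ and $M$. The exponent turns out to be the smallest positive zero of
\begin{equation}\label{main_series}
\tau_z(a[c])=(a-z)(z+d-a)\sum_{\lambda}\frac{(\cos\theta)^{|\lambda|}}{H_\lambda^2}\prod_{(i,j)\in\lambda}(a+j-i)\,\psi_{j-i}(z).
\end{equation}
Here $\lambda$ runs over all partitions, $H_\lambda$ is the product of the hook lengths of $\lambda$, and each $\psi_k$ is a ratio of four gamma functions of the kind studied in \cite{KP}. Concerning the time $T$, we obtain its critical moment but not its full distribution.

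The proof rests on one observation. Suppose that a homogeneous function starts at the boundary of the cone like $(w-c)^a$ times an analytic function. Near the axis, its fractional Laplacian can be written as a contour integral in the complex $w$-plane, and this integral does not depend on where inside the contour the boundary lies. The cone can therefore be exchanged for a half-space, at the price of allowing singularities of all orders on its boundary. Matching these singularities is a problem of linear algebra, which is solved by Sato's formula for the Baker function (see Segal and Wilson \cite{SW}). The resulting series belong to the class of hypergeometric tau functions of Orlov and Scherbin \cite{OS}. We prove everything that we need from that theory.

Section \ref{sec_tau} introduces the function $\tau_z$. The exit distribution is found in Section \ref{sec_exit}, and the exponent and the Martin kernel in Section \ref{sec_exponent}. Section \ref{sec_appl} contains the applications.

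\section{Hypergeometric exponents and tau functions}\label{sec_tau}

Throughout, $\dd$ is the open unit disc and
\[
a=\alpha/2,\qquad \Omega={\mathbb C}\setminus(-\infty,-1],\qquad \st=\{z\in{\mathbb C}:-d<\re(z)<\alpha\}.
\]
We fix an integer $\ell\ge0$, which will be the degree of a spherical harmonic. The formulas in the Introduction correspond to $\ell=0$. For $k\in{\mathbb Z}$ define
\begin{gather*}
A=\ell+a-1-z,\qquad B=\ell+d-1-a+z,\qquad \gamma_k=(-2)^k\,\Gamma\big(\tfrac{A+k}2\big)\Gamma\big(\tfrac{B+k}2\big),\\
\psi_k(z)=\frac{\gamma_{k+1}}{\gamma_k}=-2\,\frac{\Gamma\big(\frac{A+k+1}2\big)}{\Gamma\big(\frac{A+k}2\big)}\,\frac{\Gamma\big(\frac{B+k+1}2\big)}{\Gamma\big(\frac{B+k}2\big)}.
\end{gather*}
For $k+\ell\ge1$ the function $\psi_k(2z)/2$ is the Laplace exponent of a hypergeometric L\'evy process in the sense of \cite{KP}. We call $z$ \emph{generic} if $z-a\notin{\mathbb Z}$. In that case all $\gamma_k$ are finite and non-zero, and
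\begin{equation}\label{rec}
\gamma_{k+2}=(A+k)(B+k)\gamma_k .
\end{equation}
By Gauss's formula for the value of ${}_2F_1$ at $1/2$ and the duplication formula,
\begin{equation}\label{def_g}
g(w):=\sum_{k\ge0}\gamma_k\frac{w^k}{k!}={\rm const}\times{}_2F_1\Big(A,B;\frac{A+B+1}2;\frac{1-w}2\Big).
\end{equation}
Hence $g$ is holomorphic in $\Omega$ and solves Gegenbauer's equation
\begin{equation}\label{gegen}
(1-w^2)g''-(A+B+1)wg'-ABg=0 .
\end{equation}
For $n\ge0$ we put
\[
\chi_n(w)=\sum_{k\ge-n}\frac{\gamma_k}{(k+n)!}\,w^{k-1},\qquad
e_n(w)=w^{-n-1}+\frac{(-1)^n}{n!\,\gamma_{-n}}\int_0^1t^ng'(tw)\,\d t .
\]
The partial fraction expansion of $1/(k(k+1)\cdots(k+n))$ shows that
\begin{equation}\label{chi_e}
\chi_n=\sum_{j=0}^n\frac{\gamma_{-j}}{(n-j)!}\,e_j .
\end{equation}
Thus the two families consist of functions holomorphic in $\Omega\setminus\{0\}$ and have the same linear span.

Next we recall Schur functions. Given a complex sequence $\bp=(p_1,p_2,\dots)$ and a partition $\lambda$, let
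\[
h(t)=\sum_{n\ge0}h_nt^n=\exp\Big(\sum_{k\ge1}\frac{p_k}{k}t^k\Big),\qquad s_\lambda(\bp)=\det[h_{\lambda_i-i+j}],
\]
where $h_n=0$ for $n<0$. We write $[w]=(w,w^2,w^3,\dots)$. For example, $\bp=a[c]+[w]-[v]$ corresponds to $h(t)=(1-ct)^{-a}(1-vt)/(1-wt)$. The following facts are in \cite[Section I.3 and its Examples]{Mac}. First, $s_\lambda([x_1]+\dots+[x_N])$ equals
\begin{equation}\label{bialt}
\det\big[x_j^{\lambda_i-i+N}\big]_{i,j\le N}\Big/\prod_{i<j}(x_i-x_j)
\end{equation}
if $\lambda$ has at most $N$ parts, and is zero otherwise. Second,
\begin{equation}\label{hook}
s_\lambda(a[c])=\frac{c^{|\lambda|}}{H_\lambda}\prod_{(i,j)\in\lambda}(a+j-i),\qquad s_\lambda(1,0,0,\dots)=\det\Big[\frac1{(\lambda_i-i+j)!}\Big]=\frac1{H_\lambda}.
\end{equation}
Third, if $\lambda=(m_1,\dots,m_r\,|\,n_1,\dots,n_r)$ in Frobenius notation, then
\begin{equation}\label{giam}
s_\lambda=\det\big[s_{(m_i|n_j)}\big]_{i,j\le r},\qquad \sum_{m,n\ge0}s_{(m|n)}\,t^m(-u)^n=\frac{h(t)/h(u)-1}{t-u}.
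\end{equation}
We call $\bp$ \emph{admissible} if $|p_k|\le CR^k$ for some $C>0$ and $R<1$. We say that admissible sequences converge \emph{boundedly} if they converge in each coordinate and satisfy this bound with common $C$ and $R$.

\begin{definition}\label{def_tau}
For $z\in\st$ and admissible $\bp$ we define
\begin{equation}\label{tau}
\tau_z(\bp)=(A+1)(B+1)\sum_\lambda\frac{s_\lambda(\bp)}{H_\lambda}\prod_{(i,j)\in\lambda}\psi_{j-i}(z).
\end{equation}
The sum is over all partitions, including the empty one. At non-generic $z$ each term, taken together with the prefactor, is defined by continuity.
\end{definition}

By (\ref{hook}), this agrees with (\ref{main_series}) when $\ell=0$.

\begin{lemma}\label{lem_dense}
If a set of admissible sequences is closed under bounded convergence and contains all sums $[x_1]+\dots+[x_N]$ with distinct non-zero $x_i\in\dd$, then it contains all admissible sequences.
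\end{lemma}
\begin{proof}
By taking limits we may allow repeated and zero points $x_i$. By truncation it is enough to reach every finitely supported $\bp$. For each $k$ with $p_k\ne0$ take all roots of $x^k=p_k/(nk)$, each repeated $n$ times. Their power sum of order $jk$ is $nk(p_k/(nk))^j$, and their other power sums vanish. Adding over $k$, we obtain sequences which converge boundedly to $\bp$ as $n\to\infty$.
\end{proof}

\begin{proposition}\label{prop_tau}
\
\begin{itemize}
\item[(i)] The terms of (\ref{tau}) are holomorphic in $z\in\st$. The series converges absolutely, and uniformly when $z$ lies in a compact subset of $\st$ and $|p_k|\le CR^k$ with $R<1$. For each $z\in\st$ the function $\bp\mapsto\tau_z(\bp)$ is not identically zero.
\item[(ii)] Let $z\in\st$ be generic, let $|p_k|\le CR^k$ with $R<1$, and consider the Laurent series
\begin{equation}\label{baker}
f(w)=\frac{\tau_z(\bp+[w])}{w\,h(1/w)}=\sum_{n\in{\mathbb Z}}f_nw^n,\qquad R<|w|<1 .
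\end{equation}
Then $f=\sum_{n\ge0}f_{-n-1}e_n$, and this series converges locally uniformly in $\Omega\cap\{|w|>R\}$.
\item[(iii)] The function $\tau_z(\bp+[w])$ extends holomorphically to $(z,w)\in\st\times\Omega$. The extension depends continuously on $\bp$ under bounded convergence.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $\lambda=(m_1,\dots,m_r\,|\,n_1,\dots,n_r)$ and $N=|\lambda|$, so that $r\le\sqrt N$. From (\ref{hook}) and (\ref{giam}),
\[
\frac1{H_\lambda}\prod_{(i,j)\in\lambda}\psi_{j-i}=\det\Big[\frac1{m_i+n_j+1}\Big]\prod_{i=1}^r\frac{\gamma_{m_i+1}}{m_i!}\cdot\frac1{n_i!\,\gamma_{-n_i}} .
\]
In $\st$ we have $\re(A),\re(B)>-2$. Hence $1/\gamma_{-n}$, $(A+1)(B+1)\gamma_1$ and $\gamma_{m+1}$ with $m\ge1$ are holomorphic there. At most one $m_i$ is zero, so each term of (\ref{tau}) is holomorphic. By (\ref{rec}), the sequences $\gamma_{m+1}/m!$ and $1/(n!\gamma_{-n})$ grow at most polynomially, locally uniformly in $z$. The determinant is at most $r!$ in modulus.

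Take $R_1\in(R,1)$. Cauchy's estimates in (\ref{giam}) give $|s_{(m|n)}(\bp)|\le C_1R_1^{m+n+1}$, and so $|s_\lambda(\bp)|\le r!\,C_1^rR_1^N$. Each term is therefore $O(R_1^N\exp(C_2\sqrt N\ln(N+2)))$. There are $\exp(O(\sqrt N))$ partitions of $N$, and convergence follows.

Finally, $\tau_z(0)=(A+1)(B+1)$. If $A=-1$, then $B=2\ell+d-1\ge1$, and the coefficient $(A+1)(B+1)\gamma_1/\gamma_0$ of $p_1$ is non-zero. The case $B=-1$ is symmetric.

(ii) We have $|f_{-n-1}|=O(R_1^n)$ for every $R_1>R$, while $e_n(w)-w^{-n-1}$ grows at most polynomially in $n$ on compact subsets of $\Omega$. This gives the convergence. It also shows, together with (i), that the set of $\bp$ for which the expansion holds is closed under bounded convergence. By Lemma \ref{lem_dense} we may take $\bp=[x_2]+\dots+[x_N]$. Put $x_1=w$. If $\lambda$ has at most $N$ parts, then (\ref{hook}) gives
\[
\frac1{H_\lambda}\prod_{(i,j)\in\lambda}\psi_{j-i}=\frac1{\gamma_0\gamma_{-1}\cdots\gamma_{1-N}}\det\Big[\frac{\gamma_{\lambda_i-i+1}}{(\lambda_i-i+j)!}\Big]_{i,j\le N}.
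\]
From (\ref{bialt}) and the Cauchy--Binet formula we obtain
\begin{equation}\label{wronsk}
\tau_z([x_1]+\dots+[x_N])=\frac{(A+1)(B+1)}{\gamma_0\gamma_{-1}\cdots\gamma_{1-N}}\cdot\frac{\det\big[x_i^N\chi_{j-1}(x_i)\big]_{i,j\le N}}{\prod_{i<j}(x_i-x_j)} .
\end{equation}
Since $1/(wh(1/w))=w^{-N}\prod_{j\ge2}(w-x_j)$, expansion along the first row shows that $f$ is a linear combination of $\chi_0,\dots,\chi_{N-1}$. By (\ref{chi_e}) it is a linear combination of the $e_n$, and the coefficients are fixed by the principal part at zero.

(iii) For generic $z$ this follows from (ii). Near the other points of $\st$, which are isolated, use Cauchy's integral formula in $z$.
\end{proof}

\section{Mellin transform of the exit distribution}\label{sec_exit}

Write $L=(-\Delta)^a$, so that
\[
Lu(x)={\mathcal A}\ {\rm p.v.}\!\int_{\r^d}\frac{u(x)-u(y)}{|x-y|^{d+\alpha}}\,\d y
\]
with a constant ${\mathcal A}>0$. We call $u$ \emph{$\alpha$-harmonic} in an open set $D$ if it is integrable against $(1+|y|)^{-d-\alpha}$, smooth in $D$, and $Lu=0$ in $D$. Let $T_D$ be the exit time from $D$. We use the following known results.
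\begin{itemize}
\item[(F1)] If $u$ is $\alpha$-harmonic in $D$, then $u(x)=\e_x[u(X_{T_U})]$ for every open $U\ni x$ with compact closure in $D$ \cite{BoBy}. If $U$ is the ball $B(x_0,r)$, then $X_{T_U}$ has density proportional to $(r^2-|x-x_0|^2)^a(|y-x_0|^2-r^2)^{-a}|x-y|^{-d}$ for $y\notin \overline U$, with a constant depending only on $d$ and $\alpha$ \cite{Ri,BGR}.
\item[(F2)] Let $x^*=x/|x|^2$ and $0\notin D$. If $u$ is $\alpha$-harmonic in $D^*$, then $|x|^{\alpha-d}u(x^*)$ is $\alpha$-harmonic in $D$. Moreover \cite{BZ}, for $F\ge0$,
\[
\e_x\big[|X_{T_D}|^{\alpha-d}F(X_{T_D}^*);\,T_D<\infty\big]=|x|^{\alpha-d}\,\e_{x^*}\big[F(X_{T_{D^*}});\,T_{D^*}<\infty\big].
\]
\item[(F3)] There are $\beta\in(0,\alpha)$ and a continuous function $M$ which is homogeneous of degree $\beta$, positive and $\alpha$-harmonic in $\cc$, and zero outside $\cc$. For $x\in\cc$ and $p>0$ we have $\e_x[T^p]<\infty$ if and only if $p<\beta/\alpha$ \cite{BB}. Also $M(x)\asymp|x|^\beta(w(x)-c)^a$ in $\cc$ (see \cite[Lemma 3.3]{Mi} and \cite[Section 2]{TTV}). For $c=0$ one has $M(x)=(x_d)_+^a$.
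\item[(F4)] The position $X_T$ does not lie on $\partial\cc$ and has a density \cite{Bog}. In particular $-1<w(X_T)<c$ almost surely.
\end{itemize}

Let $Y\not\equiv0$ be a real homogeneous harmonic polynomial of degree $\ell$ on $\r^{d-1}$. When $d=2$ we take $Y=1$ or $Y=x_1$. For a function $f$ on $[-1,1]$ put
\[
U_zf(x)=|x|^{z-\ell}\,Y(x')\,f(w(x)),
\]
and for $-1<v<c<w\le1$ define
\begin{equation}\label{def_Q}
Q_z(w,v)=\frac{\sin(\pi a)}{\pi}\Big(\frac{w-c}{c-v}\Big)^a\,\frac{\tau_z(a[c]+[w]-[v])}{w-v}.
\end{equation}

\begin{theorem}\label{thm_exit}
Let $d\ge2$, $\alpha\in(0,2)$, $c\in(-1,1)$ and $\alpha-d-\beta<\re(z)<\beta$. Then $\tau_z(a[c])\neq0$, and for $x\in\cc$ and $-1<v<c$
\begin{equation}\label{exit_law}
\e_x\big[|X_T|^{z-\ell}\,Y(X_T');\,w(X_T)\in\d v\big]=|x|^{z-\ell}\,Y(x')\,\frac{Q_z(w(x),v)}{\tau_z(a[c])}\,\d v .
\end{equation}
\end{theorem}

The strip contains the imaginary axis, and spherical harmonics span a dense subspace of the continuous functions on $S^{d-2}$. Hence (\ref{exit_law}) determines the law of $X_T$.

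The proof needs some preparation. We begin with the contour integral described in the Introduction. Fix $R\in(0,1)$, and let $\eta$ be a smooth function with compact support in the thin cone
\[
V_R=\{x:\ x_d>0,\ |x'|<(1-R)|x|/4\}\subset\{x:\ w(x)>R\}.
\]
The function $L\eta$ is smooth, and its derivatives of order $j$ are $O(|y|^{-d-\alpha-j})$ at infinity. For $z\in\st$, polar coordinates give
\begin{equation}\label{polar}
\int_{\r^d}U_zf\cdot L\eta\,\d y=\int_{-1}^1f(v)J^z_\eta(v)\,\d v,
\end{equation}
where
\[
J_\eta^z(v)=(1-v^2)^{\frac{d-3+\ell}2}\int_0^\infty\!\!\int_{S^{d-2}}r^{z+d-1}\,Y(\omega)\,L\eta\big(r\sqrt{1-v^2}\,\omega,\,rv\big)\,\d\omega\,\d r .
\]
This function is smooth in $v\in(-1,1)$, holomorphic in $z$, and $O((1-v^2)^{-1/2})$.

It also extends holomorphically to the disc $|v|<(1+R)/2$. Indeed, off the support of $\eta$ we have $L\eta(y)=-{\mathcal A}\int\eta(x)|x-y|^{-d-\alpha}\d x$, and for $y=(r\sqrt{1-v^2}\,\omega,rv)$
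\[
|x-y|^2=|x|^2+r^2-2r|x|\zeta,\qquad \zeta=\big(\sqrt{1-v^2}\,\omega\cdot x'+vx_d\big)/|x| .
\]
For $v$ in the disc and $x\in V_R$ we have $|\zeta|\le(1+R)/2+\sqrt2(1-R)/4<1$. So the real part of $|x|^2+r^2-2r|x|\zeta$ is at least a constant times $|x|^2+r^2$, which proves the claim.

For $f$ holomorphic near $\{|v|=R\}\cup[R,1]$ we may now define
\[
\Lambda_\eta^z(f)=\int_R^1v^af(v)J^z_\eta(v)\,\d v+\frac1{e^{2\pi\i a}-1}\int_{|v|=R}v^af(v)J_\eta^z(v)\,\d v,
\]
where $\arg(v)$ increases from $0$ to $2\pi$ on the circle. This functional does not involve $c$.

\begin{lemma}\label{lem_half}
For generic $z\in\st$, all $\eta\in C_c^\infty(V_R)$ and all $n\ge0$ we have $\Lambda^z_\eta(\chi_n)=0$.
\end{lemma}
\begin{proof}
We use induction on $n$. The expression is holomorphic on the connected set of generic $z\in\st$, so at each step it is enough to treat an open set of $z$.

Let $n=0$ and $a-1<\re(z)<a$. We shrink the circle to the origin and use (\ref{polar}) to get
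\[
\Lambda_\eta^z(\chi_0)=\int_0^1v^{a-1}g(v)J^z_\eta(v)\,\d v=\int_{y_d>0}y_d^{a-1}G(y)\,L\eta(y)\,\d y,
\]
where $G(y)=|y|^{-A}Y(y')g(w(y))$. By (\ref{gegen}), $G$ is harmonic in the classical sense in $\{y_d>0\}$. It is homogeneous of degree $z+1-a$, whose real part lies in $(0,1)$. So it is continuous up to the boundary, grows sublinearly, and equals the Poisson integral of its boundary values:
\[
y_d^{a-1}G(y)={\rm const}\int_{\{b_d=0\}}y_d^a\,|y-b|^{-d}\,G(b)\,\d b .
\]
By (F2) and (F3), each function $(y_d)_+^a|y-b|^{-d}$ is $\alpha$-harmonic in the upper half-space, so its integral against $L\eta$ vanishes. (For the ball this construction is due to Hmissi \cite{Hm}.) With $|G|$ in place of $G$ the last integral is $O(y_d^{a-1}|y|^{\re(z)+1-a})$. Fubini's theorem therefore applies and gives $\Lambda_\eta^z(\chi_0)=0$.

For the induction step let $-d<\re(z)<\alpha-1$. We have $\partial_dU_{z+1}F=U_z({\mathcal D}F)$, where
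\[
{\mathcal D}F=(1-v^2)F'+(a-A)vF .
\]
Integration by parts in (\ref{polar}) with $F\in C_c^\infty(-1,1)$ yields
\[
J^{z+1}_{\partial_d\eta}=\big((1-v^2)J^z_\eta\big)'-(a-A)vJ^z_\eta .
\]
This holds on $(-1,1)$, and hence on the disc. For $F=v^af$ it follows that $FJ^{z+1}_{\partial_d\eta}+({\mathcal D}F)J_\eta^z$ is the derivative of $(1-v^2)FJ^z_\eta$. The boundary term at $v=1$ vanishes, and those at $v=R$ from the segment and the circle cancel. Therefore
\begin{equation}\label{parts}
\Lambda_\eta^z\big(v^{-a}{\mathcal D}(v^af)\big)=-\Lambda^{z+1}_{\partial_d\eta}(f).
\end{equation}

Let a tilde indicate that $z$ is replaced by $z+1$. Then $\tilde\gamma_{k+1}=-(B+k)\gamma_k$ and $(A+k-2)\tilde\gamma_{k-1}=-\gamma_k$. Since ${\mathcal D}v^{a+k-1}=(a+k-1)v^{a+k-2}-(A+k-1)v^{a+k}$, the coefficient of $v^{a+k-1}$ in ${\mathcal D}(v^a\tilde\chi_n)$ is
\[
\frac{\gamma_k}{(k+n+1)!}\big[(k+n)(k+n+1)-(k+a)(k+B)\big].
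\]
The bracket is linear in $k$, and we obtain
\[
v^{-a}{\mathcal D}(v^a\tilde\chi_n)=(2n+1-a-B)\chi_n-(n+1-a)(n+1-B)\chi_{n+1}.
\]
The last coefficient is non-zero for generic $z$. Now (\ref{parts}) and the induction hypothesis give $\Lambda^z_\eta(\chi_{n+1})=0$.
\end{proof}

The next lemma is the standard analytic pseudolocality of $L$.

\begin{lemma}\label{lem_analytic}
If $u$ is integrable against $(1+|y|)^{-d-\alpha}$ and real analytic in an open set $D$, then $Lu$ is real analytic in $D$.
\end{lemma}
\begin{proof}
We may work near the point $0\in D$. Let $\varsigma\in C_c^\infty(D)$ equal one on $B(0,\epsilon)$. For small real $x$, the change of variables $y\mapsto y+\varsigma(y)x$ gives
\[
Lu(x)={\mathcal A}\ {\rm p.v.}\!\int\frac{u(x)-u(y+\varsigma(y)x)}{|y-(1-\varsigma(y))x|^{d+\alpha}}\,\big(1+x\cdot\nabla\varsigma(y)\big)\,\d y .
\]
On $|y|<\epsilon$ the integrand may be replaced by $\frac12(2u(x)-u(x+y)-u(x-y))|y|^{-d-\alpha}$. After this, the integrand extends holomorphically in $x$ to a fixed neighbourhood of $0$ in ${\mathbb C}^d$, with an integrable bound.
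\end{proof}

\begin{proposition}\label{prop_harm}
Let $z\in\st$.
\begin{itemize}
\item[(i)] Let $N\ge1$ and $w_2,\dots,w_N,v_1,\dots,v_N\in\dd$. Suppose that
\begin{equation}\label{def_F}
F(w)=\frac{\prod_{i=2}^N(w-w_i)}{\prod_{i=1}^N(w-v_i)}\ \tau_z\Big(a[c]+[w]+\sum_{i=2}^N[w_i]-\sum_{i=1}^N[v_i]\Big)
\end{equation}
has no poles in $\dd$, except possibly a simple pole at $c$. Then $U_z\big[(w-c)_+^aF\big]$ is $\alpha$-harmonic in $\cc$.
\item[(ii)] For $\phi\in C_c(-1,c)$ let
\[
f_\phi(w)=\int_{-1}^cQ_z(w,v)\phi(v)\,\d v\quad\text{if }w>c,\qquad f_\phi(w)=\tau_z(a[c])\,\phi(w)\quad\text{if }w\le c .
\]
Then $U_zf_\phi$ is $\alpha$-harmonic in $\cc$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose $R<1$ so that $c$, all $w_i$, all $v_i$ and the support of $\phi$ lie in $\{|v|<R\}$. For $\bp=a[c]+\sum_{i\ge2}[w_i]-\sum_i[v_i]$ the function (\ref{baker}) is $f(w)=(1-c/w)^aF(w)$. By Proposition \ref{prop_tau}(ii), formula (\ref{chi_e}) and Lemma \ref{lem_half}, we have $\Lambda_\eta^z(f)=0$ for generic $z$. By continuity this holds for all $z\in\st$.

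On the contour, $w^af(w)=(w-c)^aF(w)$ with $0\le\arg(w-c)\le2\pi$. We shrink the circle onto the two sides of the segment $[c,R]$. In case (i) no pole is crossed, and we get
\[
\int_c^1(w-c)^aF(w)J_\eta^z(w)\,\d w=0 .
\]
In case (ii) take $N=1$ and $v_1=v<c$. Then $F$ has residue $\tau_z(a[c])$ at $v$, where $\arg(v-c)=\pi$. Hence
\[
\int_c^1(w-c)^aF(w)J_\eta^z(w)\,\d w+\frac{\pi}{\sin(\pi a)}(c-v)^a\,\tau_z(a[c])\,J^z_\eta(v)=0 .
\]
We multiply by $\pi^{-1}\sin(\pi a)(c-v)^{-a}\phi(v)$ and integrate in $v$, which gives $\int_{-1}^1f_\phi J^z_\eta\,\d w=0$.

In both cases (\ref{polar}) shows that the function $u$ in question satisfies $\int \eta\,Lu=\int u\,L\eta=0$ for all $\eta\in C_c^\infty(V_R)$. So $Lu=0$ in $V_R\subset\cc$. By Proposition \ref{prop_tau}(iii), $u$ is real analytic in $\cc$, including on the axis. Since $\cc$ is connected, Lemma \ref{lem_analytic} gives $Lu=0$ in $\cc$.
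\end{proof}

To locate the zeros of $\tau_z(a[c])$ we need two uniqueness statements. Put $\hat M(x)=|x|^{\alpha-d}M(x^*)$. This function is $\alpha$-harmonic in $\cc$ and homogeneous of degree $\alpha-d-\beta$.

\begin{lemma}\label{lem_unique}
Let $u$ be real, continuous on $\r^d\setminus\{0\}$ and $\alpha$-harmonic in $\cc$.
\begin{itemize}
\item[(i)] If $u=0$ outside $\cc$, and $\limsup u/(M+\hat M)\le0$ as $|x|\to0$ and as $|x|\to\infty$ in $\cc$, then $u\le0$.
\item[(ii)] If $u$ is homogeneous of degree $\beta$, $u\ge0$ outside $\cc$ and $u/M$ is bounded in $\cc$, then $u$ is a constant multiple of $M$ on $\r^d\setminus\{0\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\epsilon>0$. If $u-\epsilon(M+\hat M)$ had a positive supremum, it would attain it at a point of $\cc$. There $L$ applied to this function would be strictly positive, which is impossible.

(ii) Let $\kappa=\inf_{\cc}u/M$ and $u_1=u-\kappa M\ge0$. There are $r\in(0,1)$ and $\epsilon>0$ such that every unit vector $x\in\cc$ lies in a ball $B(x_0,r)$ with closure in $\cc$ and with $r-|x-x_0|\ge\epsilon(w(x)-c)$. By (F1), for some $\epsilon_1>0$,
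\[
u_1(x)\ge\epsilon_1(w(x)-c)^a\int_{|y|>3}|y|^{-d-\alpha}u_1(y)\,\d y .
\]
If $u_1\not\equiv0$, the integral is positive by homogeneity. Then (F3) gives $\inf_\cc u_1/M>0$, contrary to the choice of $\kappa$.
\end{proof}

\begin{lemma}\label{lem_zero}
Let $z\in\st$ and $\tau_z(a[c])=0$. There is a least $N\ge1$ for which
\begin{equation}\label{pairs}
\tau_z\Big(a[c]+\sum_{i=1}^N([w_i]-[v_i])\Big)
\end{equation}
is not identically zero on $\dd^{2N}$. There is a function $F\not\equiv0$, holomorphic in $\Omega$ and with at least $N-1$ zeros in $(c,1)$, such that $U_z[(w-c)_+^aF]$ is $\alpha$-harmonic in $\cc$. If $z$ is real, then $F$ is real on $(-1,1]$.
\end{lemma}
\begin{proof}
Suppose that (\ref{pairs}) vanished identically for every $N$. Taking $v_i=0$ and using Lemma \ref{lem_dense}, we would get $\tau_z(a[c]+\bp)=0$ for all admissible $\bp$. This contradicts Proposition \ref{prop_tau}(i), so $N$ exists.

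The function (\ref{pairs}) is holomorphic, so it is non-zero at some distinct real points $w_i\in(c,1)$, $v_i\in(-1,c)$. Define $F$ by (\ref{def_F}). At $w=v_j$ the argument of $\tau_z$ contains only $N-1$ pairs, so $F$ has no poles. Moreover $F(w_1)\ne0$ and $F(w_i)=0$ for $i\ge2$. It remains to apply Proposition \ref{prop_harm}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exit}]
Suppose that $\tau_z(a[c])=0$ for some $z$ with $\alpha-d-\beta<\re(z)<\beta$. Lemma \ref{lem_zero} and (F3) give a function $u\not\equiv0$, $\alpha$-harmonic in $\cc$, with $|u|\le C|x|^{\re(z)-\beta}M$. Lemma \ref{lem_unique}(i), applied to its real and imaginary parts with both signs, shows that $u\equiv0$. This contradiction proves the first assertion.

Next let $\alpha-d<\re(z)<0$, $\phi\in C_c(-1,c)$ and $u=U_zf_\phi$. This function is continuous off the origin and $|u|\le C|x|^{\re(z)}$. Let $T_n$ be the exit times from relatively compact open subsets of $\cc$ which increase to $\cc$. By Proposition \ref{prop_harm}(ii) and (F1), $u(x)=\e_x[u(X_{T_n})]$. By quasi-left-continuity, $X_{T_n}\to X_T\ne0$ almost surely. The Riesz kernel $|x|^{\alpha-d}$ is excessive, so the variables $u(X_{T_n})$ are bounded in $L^q$ with $q=(\alpha-d)/\re(z)>1$. Hence $u(x)=\e_x[u(X_T)]$, that is,
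\begin{equation}\label{weak}
\tau_z(a[c])\,\e_x\big[U_z\phi(X_T)\big]=U_zf_\phi(x).
\end{equation}

It remains to extend (\ref{weak}) to the whole strip. Dynkin's formula for a smooth cut-off function at scale $r$ gives, for $0<s<\beta$,
\[
\p_x(|X_T-x|\ge r)\le\p_x(T>r^\alpha)+Cr^{-\alpha}\e_x[T\wedge r^\alpha]\le(1+C)\,r^{-s}\,\e_x[T^{s/\alpha}].
\]
So $\e_x[|X_T|^s]<\infty$ for $0\le s<\beta$. By (F2) the moment of order $\alpha-d-s$ is then finite as well. Both sides of (\ref{weak}) are therefore holomorphic in $\alpha-d-\beta<\re(z)<\beta$, and (\ref{exit_law}) follows.
\end{proof}

{\bf Remark 1:} Theorem \ref{thm_exit} also determines the Green function of $\cc$, which is a constant multiple of $|x-y|^{\alpha-d}-\e_x[|X_T-y|^{\alpha-d}]$. Applied to the smaller cones $\{w>c'\}$, $c'>c$, it gives the joint law of $X_T$ and of the largest angle with the axis reached before time $T$.

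\section{Critical exponent and Martin kernel}\label{sec_exponent}

In this section $\ell=0$ and $Y=1$.

\begin{theorem}\label{thm_beta}
Let $d\ge2$, $\alpha\in(0,2)$ and $c\in(-1,1)$. The exponent $\beta$ is the smallest positive zero of the function $z\mapsto\tau_z(a[c])$ given by (\ref{main_series}), and this zero is simple. For some constant $C\ne0$,
\begin{equation}\label{martin}
M(x)=C\,|x|^\beta\,(w(x)-c)^{a-1}\,\tau_\beta\big((a-1)[c]+[w(x)]\big),\qquad x\in\cc .
\end{equation}
\end{theorem}
\begin{proof}
Take $\phi\in C_c(-1,c)$ with $\phi\ge0$ and $\phi\not\equiv0$. One of the two functions $\pm U_\beta f_\phi$ satisfies the assumptions of Lemma \ref{lem_unique}(ii), so it vanishes outside $\cc$. This means that $\tau_\beta(a[c])=0$. By Theorem \ref{thm_exit} there is no zero in $[0,\beta)$.

Now apply Lemma \ref{lem_zero} with $z=\beta$. By Lemma \ref{lem_unique}(ii), the resulting function is a non-zero multiple of $M$. So $F$ has no zeros in $(c,1)$, and $N=1$. Thus there are real points $-1<v_0<c<w_0<1$ with
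\begin{equation}\label{N1}
\tau_\beta(a[c]+[w_0]-[v_0])\ne0 .
\end{equation}

We show next that the zero is simple. By (\ref{N1}) there is a real $\phi$ such that $u_z=U_zf_\phi$ is not identically zero at $z=\beta$. Then $u_\beta=\kappa M$ with $\kappa\neq0$. Suppose that the zero is multiple. The function $u=-\kappa^{-1}\partial_zu_z|_{z=\beta}$ is $\alpha$-harmonic in $\cc$, vanishes outside $\cc$, and satisfies $u=-M\ln|x|+O(M)$. Lemma \ref{lem_unique}(i) gives $u\le0$. This is false for small $|x|$.

Finally we prove (\ref{martin}). Take $N=1$ and $v_1=c$ in (\ref{def_F}). Since $\tau_\beta(a[c])=0$, this function $F$ has no poles. By Proposition \ref{prop_harm}(i) and Lemma \ref{lem_unique}(ii), the right-hand side of (\ref{martin}) is a multiple of $M$. We only have to exclude that $\tau_\beta((a-1)[c]+[w])$ is identically zero. If it were, the function
\[
F(w)=\frac{w-w_0}{(w-c)(w-v_0)}\,\tau_\beta\big((a-1)[c]+[w]+[w_0]-[v_0]\big)
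\]
would have no pole at $v_0$, and by (\ref{N1}) it would have a simple pole at $c$. By Proposition \ref{prop_harm}(i), $u=\pm U_\beta[(w-c)_+^aF]$ is $\alpha$-harmonic in $\cc$. For one choice of sign, $u/M\to+\infty$ as $w(x)\downarrow c$, so $u/M$ attains its minimum $\kappa$ at a point $x_0\in\cc$. The function $u-\kappa M$ is non-negative, vanishes at $x_0$ and is positive on an open set. Hence $L(u-\kappa M)(x_0)<0$, a contradiction.
\end{proof}

{\bf Remark 2:} If we put $a=1$ in (\ref{main_series}), only partitions with one row survive, and the series becomes a multiple of the Gegenbauer function $g(c)$ in (\ref{def_g}). This is Burkholder's equation \cite{Bu}. For a positive integer $N$, formula (\ref{wronsk}) shows that $\tau_z(N[c])$ is a multiple of a Wronskian of order $N$. One may thus think of (\ref{main_series}) as a Wronskian of order $\alpha/2$.

\section{Applications}\label{sec_appl}

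\subsection{Moments of the exit time}

By the Lamperti transformation, $T$ is an exponential functional of a Markov additive process (see \cite{KRS}). Theorem \ref{thm_beta} identifies the point at which its Mellin transform ceases to converge. It also makes explicit the factor $M(x)t^{-\beta/\alpha}$ in the asymptotics of $\p_x(T>t)$ found in \cite{BPW}, and the Doob transform which conditions $X$ to stay in $\cc$.

\begin{corollary}\label{cor_time}
For $x\in\cc$ and $0<p<1$ we have $\e_x[T^p]<\infty$ if and only if the function (\ref{main_series}) has no zero in $(0,\alpha p]$. The exponent $\beta$ is real analytic in $(\alpha,c)\in(0,2)\times(-1,1)$, and
\[
\beta=\frac\alpha2+\frac{\alpha\,\Gamma(\frac d2)}{\sqrt\pi\,\Gamma(\frac{d-1}2)}\,c+O(c^2),\qquad c\to0 .
\]
\end{corollary}
\begin{proof}
The first statement follows from (F3) and Theorem \ref{thm_beta}. The coefficients in (\ref{tau}) depend on $(z,a)$ only through $z-a$, so $\tau_z(a[c])$ is jointly analytic in $(z,a,c)$ by Proposition \ref{prop_tau}(i). It has no zeros in $[0,\beta)$ and a simple zero at $\beta$. The implicit function theorem gives analyticity. For the expansion, note that
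\[
\tau_z(a[c])=(z+d-a)\big[a-z+ac\,(a-z)\psi_0(z)\big]+O(c^2),
\]
and that $(a-z)\psi_0(z)\to2\Gamma(\frac d2)/(\sqrt\pi\,\Gamma(\frac{d-1}2))$ as $z\to a$.
\end{proof}

\subsection{Planar wedges}

When $d=2$ the coefficients of (\ref{main_series}) are elementary. Put $\mu=z+1-a$. Then $A=-\mu$ and $B=\mu$, and the reflection formula together with (\ref{rec}) gives
\begin{equation}\label{planar}
\psi_0=\mu\tan\frac{\pi\mu}2,\qquad \psi_k\psi_{k+1}=k^2-\mu^2,\quad k\in{\mathbb Z}.
\end{equation}

\begin{corollary}
For the planar wedge of opening $2\theta=\pi-2\delta$ we have
\[
\beta=\frac\alpha2+\frac{\alpha\delta}{\pi-\alpha\delta}+O(\delta^4),\qquad\delta\to0 .
\]
\end{corollary}
\begin{proof}
Let $\epsilon=\beta-a$. By Corollary \ref{cor_time}, $\epsilon=O(c)$. We divide (\ref{main_series}) by $(1-\mu^2)\psi_0$, which is analytic and non-zero at $\mu=1$, and keep the partitions with $|\lambda|\le3$. By (\ref{planar}),
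\[
-\frac{\tan(\pi\epsilon/2)}{1+\epsilon}\Big[1-\frac{a(a+1)}4c^2\Big]+ac\Big[1+\frac{(a-1)(a-2)}{12}c^2\Big]=O(c^4).
\]
Hence $\pi\epsilon/2=(1+\epsilon)a(c+c^3/6)+O(c^4)$. It remains to use $c=\sin\delta$ and solve for $\epsilon$.
\end{proof}

For $\alpha=2$ the two explicit terms add up to Spitzer's exponent $\pi/(2\theta)$.

\medskip
{\bf Remark 3:} As a numerical illustration, take the Cauchy process in the complement of a quadrant, so that $\alpha=1$ and $c=-1/\sqrt2$. Here $\beta\approx0.2966$ is known from the flat plate problem \cite{ML}. At this value of $z$, the sum in (\ref{main_series}) restricted to $|\lambda|\le n$, without the prefactor, is approximately $1$, $0.149$, $0.078$, $0.030$, $0.018$, $0.008$, $0.005$ for $n=0,\dots,6$.

\subsection{Dihedral wedges and pairs of balls}

Let $d\ge3$ and write $x=(\bar x,x'')\in\r^2\times\r^{d-2}$. In this subsection $\cc$, $\beta$, $U_z$, $Q_z$ and $\tau_z$ refer to the planar problem with $\ell\in\{0,1\}$, and $T$ is the exit time of $X$ from $\cc\times\r^{d-2}$. Let $K_\nu$ be the modified Bessel function.

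\begin{proposition}\label{prop_dihedral}
Let $\xi\in\r^{d-2}\setminus\{0\}$ and $a-1<z<\beta$, and put
\[
\Phi(x)=e^{\i\xi\cdot x''}\,x_1^\ell\,|\bar x|^{a-1-\ell}\,K_{z+1-a}(|\xi||\bar x|).
\]
Then for $\bar x\in\cc$ and $-1<v<c$
\[
\e_x\big[\Phi(X_T);\,w(\bar X_T)\in\d v\big]=\Phi(x)\,\frac{Q_z(w(\bar x),v)}{\tau_z(a[c])}\,\d v .
\]
These identities determine the law of $X_T$.
\end{proposition}
\begin{proof}
The projection $\bar X$ is a planar isotropic stable process, so Theorem \ref{thm_exit} gives $\e_x[U_z\phi(\bar X_T)]$. The inversion centred at a point $b=(0,b'')$ of the edge preserves the wedge and replaces $\bar x$ by $\bar x/|x-b|^2$. By (F2) and homogeneity,
\[
\e_x\big[|X_T-b|^{\alpha-d-2z}\,U_z\phi(\bar X_T)\big]=|x-b|^{\alpha-d-2z}\,\e_x\big[U_z\phi(\bar X_T)\big].
\]
Multiply by $e^{\i\xi\cdot b''}$ and integrate in $b''$. With $\nu=z+1-a>0$ we have
\[
\int_{\r^{d-2}}e^{\i\xi\cdot b''}|x-b|^{\alpha-d-2z}\,\d b''={\rm const}\times e^{\i\xi\cdot x''}\,(|\xi|/|\bar x|)^{\nu}K_\nu(|\xi||\bar x|).
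\]
Fubini's theorem applies because $\e_x[|\bar X_T|^{\alpha-2-z}]<\infty$. This proves the formula.

Finally, $K_\nu(y)=\frac12\int_\r e^{\nu t-y\cosh t}\d t$. We apply uniqueness of Laplace transforms in $\nu$ and then in $|\xi|\cosh t$, and uniqueness of Fourier transforms in $\xi$. The two values of $\ell$ recover the sign of the first coordinate.
\end{proof}

Consider two balls in $\r^d$ whose boundaries cross. An inversion centred at a common boundary point maps their intersection and their union onto wedges. By (F2), Theorem \ref{thm_exit} for $d=2$ and Proposition \ref{prop_dihedral} for $d\ge3$ therefore give the exit distributions from both sets. The half-ball is covered in the same way.

\end{document}
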